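\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{sectsty}
\sectionfont{\centering}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\ri{{\rm i}}
\def\rd{\,{\rm d}}
\DeclareMathOperator{\sech}{sech}

\title{A short proof of the eventual log-concavity\\ of $k$-rank statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou proved that, for each $k\ge1$, Garvan's $k$-rank counts $N_k(m,n)$ are log-concave in the range $|m|\le n-k-71$ once $n$ is large. We give a short proof of this theorem and of the accompanying asymptotic formula for the second difference of $\log N_k(m,n)$. It uses Rademacher's series for the partition function, one contour integral and Cauchy's inequality, and it needs no asymptotic expansions. The proof is uniform for $k\le n^{1/3}$.
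\end{abstract}

{\small
\noindent\textbf{\textit{Keywords and phrases---}} Partitions; $k$-rank; Log-concavity; Summation by residues

\noindent\textbf{\textit{Mathematics Subject Classification 2020---}} Primary 11P82; Secondary 05A17; 05A20
}

\section{Introduction and statement of results}

\subsection{Background}

Write $p(n)$ for the number of partitions of $n$, with $p(n)=0$ for $n<0$. Dyson's rank \cite{Dyson} and the Andrews--Garvan crank \cite{AG} are the partition statistics that account for Ramanujan's congruences for $p(n)$. Garvan \cite{Garvan} placed their counting functions in one family, defined for integers $k\ge1$ and $m$ by
\begin{equation}\label{gf}
\sum_{n\ge0}N_k(m,n)q^n=\prod_{j\ge1}\frac1{1-q^j}\sum_{r\ge1}(-1)^{r-1}q^{r((2k-1)r-1)/2+|m|r}(1-q^r).
\end{equation}
The crank corresponds to $k=1$ and the rank to $k=2$. For larger $k$ the statistic, called the $k$-rank, is defined by means of successive Durfee squares.

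Put $\beta_n=\pi/\sqrt{6(n-1/24)}$. As a function of $m$, the proportion $N_k(m,n)/p(n)$ has the limiting shape $\frac14\beta_n\sech^2(m\beta_n/2)$. This is due to Bringmann and Dousse \cite{BD} for $k=1$, to Dousse and Mertens \cite{DM} for $k=2$, and to Liu and Zhou \cite{LZ} in general. The shape is log-concave, which suggests the inequality
\begin{equation}\label{lc}
N_k(m,n)^2\ge N_k(m-1,n)N_k(m+1,n).
\end{equation}
For the rank and the crank, log-concavity away from the ends of the range of $m$ was conjectured by Bringmann, Jennings-Shaffer and Mahlburg \cite{BJM} and by Ji and Zang \cite{JZ}.

Zhou \cite[Theorem 1.4]{Zhou} proved \eqref{lc} for each $k$, all large $n$ and $|m|\le n-k-71$. His proof obtains a complete asymptotic expansion of $N_k(m,n)$ from Wright's circle method and the uniform expansion of partial theta functions in \cite{LZ}, and follows the cancellation in \eqref{lc} through that expansion. Near the ends of the range it uses the higher order Tur\'an inequalities of Chen, Jia and Wang \cite{CJW}. Recently Mao and Shi \cite{MS} and Mao, Shi and Zhu \cite{MSZ} removed the hypothesis that $n$ be large when $k=1,2$, by long explicit estimates combined with machine computation.

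\subsection{Main results}

Our purpose is to give a short proof of Zhou's theorem. The proof also yields some uniformity in $k$ without extra work.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that \eqref{lc} holds strictly whenever $k\ge1$, $n\ge\max(n_0,k^3)$ and $|m|\le n-k-71$.
\end{theorem}

Let $\Delta_x^2f(x)=f(x+1)-2f(x)+f(x-1)$, and let
$$d(\ell)=p(\ell+1)-p(\ell).$$
The term $r=1$ of \eqref{gf} contributes $d(n-k-|m|)$ to $N_k(m,n)$. We deduce Theorem \ref{main} from two statements. The first compares $N_k(m,n)$ with this term, and the second concerns the term itself.

\begin{theorem}\label{split}
Let $n\to\infty$. Uniformly for $1\le k\le n^{1/3}$ and $|m|\le n-k-71$, the numbers $N_k(m,n)$ and $N_k(m\pm1,n)$ are positive and, with $\ell=n-k-|m|$,
\begin{equation}\label{eqsplit}
-\Delta_m^2\log N_k(m,n)=-\Delta_\ell^2\log d(\ell)+(1+o(1))\frac{\beta_n^2}{2}\sech^2\left(\frac{m\beta_n}{2}\right)+O(n^{-2}).
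\end{equation}
\end{theorem}

\begin{proposition}\label{first}
The quantity $-\Delta_\ell^2\log d(\ell)$ is positive for every $\ell\ge71$, and is asymptotic to $3\beta_\ell^3/\pi^2$ as $\ell\to\infty$.
\end{proposition}

Proposition \ref{first} is known; see \cite[Section 5]{Zhou}, and also \cite[Theorem 2.1]{Yang} for the positivity. We include a direct proof, so that Rademacher's series is the only theorem on partitions that we quote.

By the proposition, the first term on the right of \eqref{eqsplit} is at least $c_0\ell^{-3/2}\ge c_0n^{-3/2}$ for an absolute constant $c_0>0$. For large $n$ it therefore outweighs the third term, while the second term is positive. This proves Theorem \ref{main}. Since $n^{-2}=o(\beta_\ell^3)$, we also recover Zhou's asymptotic formula \cite[Theorem 1.5]{Zhou}.

\begin{corollary}
For fixed $k\ge1$, uniformly as $n-|m|\to\infty$,
$$-\Delta_m^2\log N_k(m,n)\sim\frac{\beta_n^2}{2}\sech^2\left(\frac{m\beta_n}{2}\right)+\frac{3}{\pi^2}\beta_{n-|m|}^3.$$
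\end{corollary}

The idea behind Theorem \ref{split} is as follows. For $0\le m\beta_n\le4\log n$, we approximate the quotient $N_k(m,n)/d(n-k-m)$ by a function holomorphic in the disc of radius $1/\beta_n$ about $m$. A leading order estimate shows that this function equals $(1+e^{-\beta_nz})^{-2}+o(e^{-m\beta_n})$. By Cauchy's inequality, the error changes the second derivative of its logarithm by $o(\beta_n^2e^{-m\beta_n})$. This is small compared with the $\sech^2$ term, however small that term may be, so there is no cancellation to follow. For larger $m$ the quotient is $1+O(n^{-2})$ by a trivial bound.

\begin{remark}
Summing an alternating series with the kernel $1/\sin\pi s$ is classical \cite{Lindelof}. The closest work is \cite{MS,MSZ}. Both papers replace $p$ by the first term of Rademacher's series and turn the resulting sum into an integral over the imaginary axis; see \cite[Section 3.5]{MS} and \cite[Section 2.1]{MSZ}. The latter also notes that the integral is even in $m$. Our function $G_0$ below is a truncation of that integral, and the truncation removes the restriction $k\le2$ under which it converges. The term $r=1$ is factored out, for $m\ge10\sqrt n/3$, in \cite[Section 3.3]{MS}, and the elementary identity \eqref{var} is \cite[Lemma 2.6]{MS}. Subsection \ref{outer} follows \cite[Section 5.2]{Zhou}. What shortens the argument here is to move the line of integration past the poles $s=1,2$, to divide by the first residue, and to let $m$ be complex.
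\end{remark}

Section \ref{prelim} collects the estimates for $p(n)$ that we need. Section \ref{uniform} constructs the holomorphic approximation. Theorem \ref{split} is proved in Subsections \ref{inner} and \ref{outer}, and Proposition \ref{first} in Subsection \ref{diff}.

\section{Preliminaries}\label{prelim}

\subsection{Asymptotic notation}

All estimates written with $O$, $\ll$ or $o$ are uniform in $k$, $m$ and any complex variables, within the stated ranges. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-A})$ for every fixed $A$. We shall use the fact that $\Delta_x^2f(x)=f''(\xi)$ for some $\xi\in[x-1,x+1]$ when $f$ is real and smooth.

\subsection{Asymptotics involving the partition function}

Let $B=\pi\sqrt{2/3}$ and $c=\pi^2/(6\sqrt3)$. For $\Re x>1/24$ put $\mu=\mu_x=B\sqrt{x-1/24}$. Its derivative is $\beta_x=\pi^2/(3\mu_x)$. Rademacher's series \cite{Rademacher} states that, for integers $x\ge1$,
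\begin{equation}\label{rad}
p(x)=\frac{c}{\mu^2}\sum_{\nu\ge1}\frac{A_\nu(x)}{\sqrt\nu}\,U\left(\frac\mu\nu\right),\qquad U(v)=2\cosh v-\frac{2\sinh v}{v},
\end{equation}
where $A_1(x)=1$, $A_2(x)=(-1)^x$ and $|A_\nu(x)|\le\nu$. We use the holomorphic functions
\begin{equation}\label{P}
P(x)=\frac{ce^\mu}{\mu^2}\left(1-\frac1\mu\right),\qquad
P'(x)=\frac{c\beta_xe^\mu}{\mu^2}\left(1-\frac3\mu+\frac3{\mu^2}\right)
\end{equation}
and $D(x)=P(x+1)-P(x)$. For real $x\ge96$ we have $\mu>25$ and $\beta_x<0.132$, and $P'$ is increasing. The following estimate is of a standard kind; compare \cite[Lemma 2.4]{BMR}.

\begin{lemma}\label{lemP}
For integers $x\ge96$,
$$|p(x)-P(x)|\le c\mu^{-2}e^{\mu/2}\qquad\text{and}\qquad\left|\log\frac{d(x)}{D(x)}\right|\le\frac34\mu e^{-\mu/2}.$$
\end{lemma}

\begin{proof}
For $v>0$ we have $0<U(v)\le e^v$, and $U(v)/v^2$ is increasing because its Taylor coefficients are nonnegative. Hence $U(\mu/\nu)\le9\nu^{-2}e^{\mu/3}$ for $\nu\ge3$. Since $9\sum_{\nu\ge3}\nu^{-3/2}\le9\sqrt2<13$, the series \eqref{rad} gives
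$$c^{-1}\mu^2|p(x)-P(x)|\le2e^{-\mu}+2^{-1/2}e^{\mu/2}+13e^{\mu/3}<e^{\mu/2}.$$
As $\mu\le\mu_{x+1}\le\mu+0.132$, it follows that $|d(x)-D(x)|\le2.07\,c\mu^{-2}e^{\mu/2}$. On the other hand, $D(x)\ge P'(x)\ge0.88\,c\beta_x\mu^{-2}e^\mu$. Thus $|d(x)/D(x)-1|\le0.72\,\mu e^{-\mu/2}<10^{-4}$, which implies the second bound.
\end{proof}

For $x\ge1$ the number $d(x)$ is positive, since it counts the partitions of $x+1$ with no part $1$. The lemma therefore gives the rough bounds
\begin{equation}\label{rough}
p(x)\ll e^{B\sqrt x}\quad(x\ge0),\qquad d(x)\gg P'(x)\gg x^{-3/2}e^{B\sqrt x}\quad(x\ge1).
\end{equation}
For complex $h=O(n^{2/3})$, Taylor's theorem gives $\mu_{n-h}=\mu_n-\beta_nh+O(n^{-1/6})$. So by \eqref{P},
\begin{equation}\label{shift}
P'(n-h)=(1+o(1))P'(n)e^{-\beta_nh}\qquad(n\to\infty).
\end{equation}

Finally, put $a=k-1/2$. For an integer $j\ge0$, comparing coefficients in \eqref{gf} gives
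\begin{equation}\label{alt}
N_k(j,n)=\sum_{r\ge1}(-1)^{r-1}\bigl(p(x_r)-p(x_r-r)\bigr),\qquad x_r=n-ar^2-(j-\tfrac12)r.
\end{equation}
Since $p$ is nondecreasing and $x_{r+1}\le x_r-r$, the tails of this sum are bounded by telescoping:
\begin{equation}\label{tail}
\sum_{r\ge r_0}|p(x_r)-p(x_r-r)|\le p(x_{r_0}).
\end{equation}

\section{Uniform asymptotics for $N_k(m,n)$}\label{uniform}

In this section $n\to\infty$, $\beta=\beta_n$, and $k,m$ are integers with
$$1\le k\le n^{1/3},\qquad 0\le m\beta\le4\log n.$$
We put $t=e^{-m\beta}$, so that $n^{-4}\le t\le1$. The letter $j$ denotes any of $m-1$, $m$, $m+1$. In particular $j=-1$ is allowed when $m=0$.

\begin{theorem}\label{key}
There is a function $E(z)=o(t)$, holomorphic in the disc $|z-m|<1/\beta$ and real for real $z$, such that
$$\frac{N_k(j,n)}{d(n-k-j)}=\frac{e^{E(j)}}{(1+e^{-\beta j})^2}+O(n^{-\infty}).$$
\end{theorem}

\subsection{Summation by residues}

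Let $T=(\log n)^2$, and let $R$ be the least positive element of $\mathbb Z+\frac12$ with $aR^2+mR\ge n^{2/3}$. The bounds on $k$ and $m$ give $R\gg n^{1/6}/\log n$, so $T\le R$. Minimality then gives $aR^2+mR\le2n^{2/3}$, and hence $R\le2n^{1/3}$. Define
$$F(s,z)=\frac1{P'(n)}\int_{-1/2}^{1/2}P'\bigl(n-as^2-(z+u)s\bigr)\rd u$$
for complex $s,z$ in either of the regions
$$\text{(I)}\quad|s|\le2R,\ \ |z-m|\le1;\qquad\qquad\text{(II)}\quad|s|\le2T,\ \ |z-m|\le1/\beta.$$
In both regions $as^2+(z+u)s=O(n^{2/3})$ and $\beta us=o(1)$. So $F$ is holomorphic there, and \eqref{shift} gives
\begin{equation}\label{F}
F(s,z)=(1+o(1))e^{-\beta(as^2+zs)}.
\end{equation}

Suppose that $j\ge0$. For integers $1\le r<R$ we have $rP'(n)F(r,j)=P(x_r)-P(x_r-r)$. By Lemma \ref{lemP}, replacing $p$ by $P$ in these terms of \eqref{alt} costs $O(Re^{B\sqrt n/2})$. By \eqref{tail}, the other terms contribute at most $p(x_{R+1/2})$, where $x_{R+1/2}\le n-n^{2/3}+O(R)$. By \eqref{rough}, both errors are $O(n^{-\infty})P'(n)$. Thus
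\begin{equation}\label{sum}
\frac{N_k(j,n)}{P'(n)}=\sum_{1\le r<R}(-1)^{r-1}rF(r,j)+O(n^{-\infty})\qquad(j\ge0).
\end{equation}
In the same way, and for $j=-1$ as well,
\begin{equation}\label{one}
\frac{d(n-k-j)}{P'(n)}=F(1,j)+O(n^{-\infty}).
\end{equation}

For $\sigma\in\{0,5/2,R\}$ put
$$G_\sigma(z)=\sum_{1\le r<\sigma}(-1)^{r-1}rF(r,z)+\frac1{2\ri}\int_{\sigma-\ri T}^{\sigma+\ri T}\frac{sF(s,z)}{\sin\pi s}\rd s.$$
The integrand is regular at $s=0$. The line $\sigma=R$ will give the sum \eqref{sum}, the line $\sigma=0$ the symmetry in $j$, and the line $\sigma=5/2$ the asymptotics.

\begin{lemma}\label{lemG}
For each of the three values of $\sigma$, we have $N_k(j,n)/P'(n)=G_\sigma(j)+O(n^{-\infty})$.
\end{lemma}

\begin{proof}
Let $s=x+\ri y$ with $0\le x\le R$ and $|y|\le T$. Since $\beta aT^2$ and $\beta R$ tend to $0$, the estimate \eqref{F} in region (I) gives
\begin{equation}\label{Fbound}
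F(s,j)\ll e^{-\beta(ax^2+mx)}\le1.
\end{equation}
The residue of $1/\sin\pi s$ at $s=r$ is $(-1)^r/\pi$. By the residue theorem, the three numbers $G_\sigma(j)$ differ only by integrals along the sides $y=\pm T$ of this rectangle, and these are $O(R^2e^{-\pi T})=O(n^{-\infty})$. So for each $j$ it suffices to treat one value of $\sigma$.

If $j\ge0$, take $\sigma=R$. By \eqref{Fbound}, the integral in $G_R(j)$ is $O(Re^{-\beta n^{2/3}})=O(n^{-\infty})$, and the claim is \eqref{sum}. If $j=-1$, so that $m=0$, take $\sigma=0$. The substitution $u\mapsto-u$ shows that $F(-s,-1)=F(s,1)$, whence $G_0(-1)=G_0(1)$. As $N_k(-1,n)=N_k(1,n)$, the claim follows from the case $j=1$.
\end{proof}

\subsection{The estimate of $G_{5/2}$ and the proof of Theorem \ref{key}}

For $|\Im v|<\pi$ we have the Mellin--Barnes formula
\begin{equation}\label{MB}
\frac1{(1+e^{-v})^2}=1-2e^{-v}+\frac1{2\ri}\int_{5/2-\ri\infty}^{5/2+\ri\infty}\frac{se^{-v(s-1)}}{\sin\pi s}\rd s.
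\end{equation}
Indeed, both sides are holomorphic in this strip. For $v>0$, moving the line to the right through the half-integers turns the right side into $\sum_{r\ge1}(-1)^{r-1}re^{-v(r-1)}$, which equals the left side.

Let $|z-m|<1/\beta$ and $v=\beta z$, so that $|\Im v|\le1$ and $|e^{-v}|\le et$. In region (II) we have $\beta as^2=o(1)$, so \eqref{F} reads $F(s,z)=(1+o(1))e^{-vs}$. Hence the function
$$Q(z)=\frac{G_{5/2}(z)}{F(1,z)}=1-(2+o(1))e^{-v}+\frac1{2\ri}\int_{5/2-\ri T}^{5/2+\ri T}(1+o(1))\frac{se^{-v(s-1)}}{\sin\pi s}\rd s$$
is holomorphic in the disc. It is real for real $z$, because $F(\bar s,z)=\overline{F(s,z)}$ there. On the line $s=5/2+\ri y$ we have
$$\frac{se^{-v(s-1)}}{\sin\pi s}\ll t^{3/2}(1+|y|)e^{-(\pi-1)|y|}.$$
So deleting the terms $o(1)$ and extending the integral to the whole line changes $Q(z)$ by $o(t)$. By \eqref{MB},
$$Q(z)=(1+e^{-\beta z})^{-2}+o(t).$$
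Since $|1+e^{-\beta z}|\le1+e$, we get $(1+e^{-\beta z})^2Q(z)=1+o(t)$. Let $E(z)$ be the principal logarithm of this function.

Finally, $Q(j)\ll1$ and $F(1,j)\sim t\ge n^{-4}$. Dividing the formula of Lemma \ref{lemG} for $\sigma=5/2$ by \eqref{one} therefore gives $N_k(j,n)/d(n-k-j)=Q(j)+O(n^{-\infty})$. This proves Theorem \ref{key}.\qed

\section{Log-concavity of $k$-rank functions}

We first prove Theorem \ref{split}, again writing $\beta=\beta_n$. By symmetry we may assume that $m\ge0$. We must show that the quotients $N_k(j,n)/d(n-k-j)$ with $|j-m|\le1$ are positive, and that
\begin{equation}\label{goal}
-\Delta_m^2\log\frac{N_k(m,n)}{d(n-k-m)}=(1+o(1))\frac{\beta^2}{2}\sech^2\left(\frac{m\beta}2\right)+O(n^{-2}).
\end{equation}

\subsection{The case of $m\beta_n\le4\log n$}\label{inner}

The main term in Theorem \ref{key} is bounded below by a positive constant. So the quotients are positive, and up to $O(n^{-\infty})$ the left side of \eqref{goal} is the second difference at $m$ of $2\log(1+e^{-\beta x})-E(x)$. This equals
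$$\frac{\beta^2}{2}\sech^2\left(\frac{\xi\beta}2\right)-E''(\xi)$$
for some $\xi\in[m-1,m+1]$. Cauchy's inequality on the circle $|z-\xi|=1/(2\beta)$ gives $E''(\xi)=o(\beta^2t)$. Moreover,
$$\sech^2(\xi\beta/2)\sim\sech^2(m\beta/2)=\frac{4t}{(1+t)^2}\ge t,$$
and \eqref{goal} follows.

\subsection{The case of $m\beta_n>4\log n$}\label{outer}

Let $|j-m|\le1$ and $x=n-k-j$, so that $70\le x\le n-1$. The first term of \eqref{alt} is $d(x)$, and $x_2=x-j-3(k-1)\le x-j$. Hence $|N_k(j,n)-d(x)|\le p(x-j)$ by \eqref{tail}. This vanishes if $j>x$. Otherwise $B\sqrt x-B\sqrt{x-j}\ge Bj/(2\sqrt x)\ge j\beta$, and \eqref{rough} gives
$$\frac{N_k(j,n)}{d(x)}-1\ll n^{3/2}e^{-j\beta}\ll n^{-5/2}.$$
So the quotients are positive and the left side of \eqref{goal} is $O(n^{-2})$. Since $\sech^2(m\beta/2)\le4n^{-4}$, this proves \eqref{goal}, and with it Theorem \ref{split}.\qed

\subsection{The first difference of $p$ and the proof of Proposition \ref{first}}\label{diff}

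The table lists $d(\ell)/d(\ell-1)$, rounded to six decimals.
\begin{center}\small
\begin{tabular}{c|ccccccc}
$\ell$&$+0$&$+1$&$+2$&$+3$&$+4$&$+5$&$+6$\\\hline
70&1.141699&1.141720&1.139924&1.139872&1.138251&1.138091&1.136609\\
77&1.136409&1.135016&1.134775&1.133495&1.133196&1.132013&1.131691\\
84&1.130571&1.130228&1.129189&1.128813&1.127840&1.127455&1.126530\\
91&1.126135&1.125266&1.124855&1.124035&1.123621&1.122837&1.122420
\end{tabular}
\end{center}
The entries decrease strictly from $\ell=71$ to $\ell=97$. This proves the positivity for $71\le\ell\le96$.

Now let $\ell\ge97$. Put $\phi=\log P'$, $V=\mu^2-3\mu+3$ and $\kappa_x=3\beta_x^3/\pi^2=\pi^4/(9\mu_x^3)$. By \eqref{P}, $\phi$ differs by a constant from $\mu-5\log\mu+\log V$. Differentiating twice gives
$$-\phi''(x)=\kappa_x\left(1-\frac{10}\mu+\frac{2\mu-3}V+\frac{\mu(2V-3)}{V^2}\right).$$
For $\mu>25$ the last two fractions are positive, with sum less than $4\mu/V<5/\mu$. Write $\kappa=\kappa_{\ell-1}$. Then $\kappa<10^{-3}$ and $\kappa_{\ell+2}\ge0.95\kappa$, so
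\begin{equation}\label{phi}
0.57\kappa\le-\phi''\le\kappa\qquad\text{on }[\ell-1,\ell+2].
\end{equation}

Let $|x-\ell|\le1$. Differentiating $D(x)=\int_0^1e^{\phi(x+u)}\rd u$ twice gives
\begin{equation}\label{var}
(\log D)''(x)=\mathbb E\,\phi''(x+u)+\operatorname{Var}\phi'(x+u),
\end{equation}
where $u\in[0,1]$ has the probability density $e^{\phi(x+u)}/D(x)$. By \eqref{phi}, the values of $\phi'(x+u)$ lie in an interval of length $\kappa$, so the variance is at most $\kappa^2$. Hence $-\Delta_\ell^2\log D(\ell)\ge0.56\kappa$. On the other hand, Lemma \ref{lemP} gives, with $\mu=\mu_{\ell-1}>25$,
\begin{equation}\label{err}
\left|\Delta_\ell^2\log\frac{d(\ell)}{D(\ell)}\right|\le3\mu e^{-\mu/2}=\frac{27}{\pi^4}\mu^4e^{-\mu/2}\,\kappa<0.41\kappa.
\end{equation}
Therefore $-\Delta_\ell^2\log d(\ell)>0$.

As $\ell\to\infty$, we have $-\phi''\sim\kappa$ uniformly on $[\ell-1,\ell+2]$, while the variance in \eqref{var} and the left side of \eqref{err} are $o(\kappa)$. Thus $-\Delta_\ell^2\log d(\ell)\sim\kappa\sim3\beta_\ell^3/\pi^2$.\qed

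\begin{remark}
The number $71$ in Theorem \ref{main} cannot be lowered. For large $n$, only the first term of \eqref{alt} survives when $j\ge n-k-71$. The first two entries of the table then show that \eqref{lc} fails at $m=n-k-70$.
\end{remark}

\end{document}
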